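# Rare-event analysis for the largest eigenvalue of Wishart matrices with arbitrary covariance

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the upper tail of the largest eigenvalue of a Wishart matrix for every Dyson index $\beta>0$. We give one approximation whose relative error tends to zero whenever the tail probability does. No condition is placed on the two dimensions, the covariance matrix or the threshold. In the same generality we construct an unbiased importance sampling estimator with vanishing relative variance. Jiang, Leder and Xu proved such results for identity covariance, thresholds proportional to $p$, and $p/n^{5/3}\to\infty$. We also find the exact efficiency of their estimator, which answers two of their questions.

## 1. Introduction

The $p$-value of a largest root test is a tail probability of the top eigenvalue of a Wishart matrix. When it is small, only approximations with small relative error are useful. If the noise is correlated, or already contains some factors, such approximations are needed for covariance matrices other than the identity.

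### 1.1. Problem setting and related studies

Fix $\beta>0$ and put $\theta=\beta/2$. Let $\mathrm{Ga}(a,b)$ be the gamma law with shape $a$ and rate $b$. Given $n\ge2$, $p\ge1$ and $\sigma_1\ge\dots\ge\sigma_p>0$, start from $\mu^{(0)}=0\in\mathbb R^n$ and set
$$\mu^{(k)}=\text{ordered eigenvalues of }\operatorname{diag}\mu^{(k-1)}+\sigma_kv_kv_k^\top,\qquad v_{ki}=\sqrt{\xi_{ki}},\tag{1}$$
where the $\xi_{ki}$ are i.i.d. $\mathrm{Ga}(\theta,\theta)$. Write $\mu^{(p)}=(\lambda_1\ge\dots\ge\lambda_n)$ and call its law $\mathcal W_n(\sigma)$.

This is the general variance $\beta$-Wishart ensemble [8]. For $\beta=1,2,4$, rotation invariance identifies it with the spectrum of $X\Sigma X^*$. Here $X$ is an $n\times p$ real, complex or quaternion Gaussian matrix with $E|x_{ij}|^2=1$, and $\Sigma$ has eigenvalues $\sigma_j$. The white case $\sigma_j\equiv1$ is the $\beta$-Laguerre ensemble. We study $P(\lambda_1>t)$.

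Jiang, Leder and Xu [12] treat the white case with $t=px/\beta$ and fixed $x>\beta$ (their eigenvalues are $\beta$ times ours). For $p/n^{5/3}\to\infty$ they obtain an asymptotically exact formula and an estimator with vanishing relative variance. For general $p/n\to\gamma\in[1,\infty]$ they prove logarithmic efficiency. Ma and Wang [14] adapted their method to the Jacobi ensemble.

In the white proportional regime, Forrester [7] computed the large deviation density with its prefactor. Sharp moderate deviation exponents are proved in [1], and Duan [6] proved the full tail expansion of the limiting Tracy–Widom law for all $\beta$.

For non-white matrices with $p\asymp n$, the exponential rate was found by Biroli and Guionnet [3] for one spike. Maillard [15] and Husson and McKenna [11] found it for covariances without outliers. Kuriki, Takemura and Taylor [13] give the exact tail for real matrices when $n,p,\Sigma$ are fixed and $t\to\infty$; see also [17]. We know of no earlier sharp approximation or strongly efficient estimator that is uniform in $\Sigma$.

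### 1.2. Our contributions

Theorems 1 and 2 remove all the restrictions on $n,p,\Sigma,t$ from the two main theorems of [12]. They allow any number of spikes of any size, including critical ones. They also cover probabilities that tend to zero arbitrarily slowly.

The idea of peeling off the top eigenvalue and sampling it from an exponential law comes from [12]; its analytic form is also used in [7]. Two further difficulties arise here:

- After peeling, the remaining eigenvalues have a random covariance.
- Near the spectral edge, their characteristic polynomial has unbounded relative variance, so they must be tilted too.

We keep $\beta$ fixed, give no rate for the relative error, and do not treat the smallest eigenvalue.

Section 2 states the results, Section 3 gives examples, and Section 4 proves the theorems from the lemmas in the Appendix. Limits are taken along arbitrary sequences $(n,p,\sigma,t)$, so they are uniform in these parameters. Constants $c,C$ depend only on $\beta$ and on fixed exponents.

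## 2. Main results

### 2.1. Efficiency criteria in rare-event simulation

An unbiased estimator $L$ is *strongly efficient* if $E^Q[L^2]=O(P(\lambda_1>t)^2)$. If $L$ is a likelihood ratio and $E^Q[L^2]\sim P(\lambda_1>t)^2$, then $E^Q|L/E^QL-1|\to0$. In that case the total variation distance between the sampled eigenvalue law and $P(\cdot\mid\lambda_1>t)$ tends to zero.

### 2.2. Tail probability approximation

Put $m=n-1$ and
$$f(\zeta)=m\log\zeta-t\zeta-\sum_j\log(1-\sigma_j\zeta).$$
On $(0,1/\sigma_1)$ the function $f'$ is strictly convex and tends to $+\infty$ at both ends. So for $t$ above a critical value it has two zeros $w<z$. For such $t$ define
$$R=f(w)-f(z),\quad d=z-w,\quad V=-f''(w),\quad W=f''(z),\quad\kappa=w^2V/m,$$
$$a_j=\frac{\sigma_j}{1-\sigma_jw},\qquad b_j=\frac{\sigma_j}{1-\sigma_jz},\qquad \ell_j=\frac{d}{z(1-\sigma_jw)}.$$
For all other $t$ put $R=0$. Let $Y=\sum_jb_j\gamma_j$ with independent $\gamma_j\sim\mathrm{Ga}(\theta\ell_j,\theta)$, and let $\pi_0$ be the density of $Y$ at its mean. Lemma 3 expresses $\pi_0$ as a single integral.

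**Theorem 1.** *Along any sequence $(n,p,\sigma,t)$, we have $P(\lambda_1>t)\to0$ if and only if $R\to\infty$. In that case*
$$P(\lambda_1>t)\sim\Psi(t):=\frac{\Gamma(\theta)\,(\theta m/e)^{\theta m}}{\theta\,\Gamma(\theta n)}\;\kappa^{(1-\beta)/2}\;\frac{z^{\beta-1}}{d^{\beta}}\;\pi_0\;e^{-\theta R},$$
*and the density $\varphi$ of $\lambda_1$ satisfies $\varphi(t)\sim\theta d\,\Psi(t)$.*

### 2.3. Efficient simulation method

Let $q_1,\dots,q_p$ be i.i.d. $\mathrm{Ga}(\theta,\theta)$, and put $S=\sum\sigma_jq_j$ and $T=\sum\sigma_j^2q_j$. Define $\sigma'\in\mathbb R^{p-1}$, which interlaces $\sigma$, by
$$\prod_{j<p}(1-\sigma_j'\zeta)=\prod_{j\le p}(1-\sigma_j\zeta)\cdot\frac1T\sum_j\frac{\sigma_j^2q_j}{1-\sigma_j\zeta}.\tag{2}$$
Write $\langle F\rangle_t=E[F;S\in dt]/dt$, and set
$$I(t)=\langle T^{-\theta m}\rangle_t,\qquad A_n=\frac{\theta^{\theta m}\Gamma(\theta)}{\Gamma(\theta n)},\qquad H(t)=\prod_{i=1}^m(t-\mu_i)_+\quad(\mu\in\mathbb R^m).$$

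For $s\ge0$ we define a tilt $Q_s$ of the chain (1) in dimension $m$ with parameters $\sigma'$. Put
$$a_k'=\frac{\sigma_k'}{1-\sigma_k'w},\qquad V_k=\frac m{w^2}-\sum_{l\le k}a_l'^2\ \ge V.$$
At step $k$, with current state $\mu$, find $x>\mu_1$ such that the numbers $r_i=1/(x-\mu_i)$ sum to $w$. If $\sum r_i^2\le2/V_k$, draw the $\xi_{ki}$ independently from $\mathrm{Ga}(\theta,\theta+sa_k'r_i)$. Otherwise draw them from $\mathrm{Ga}(\theta,\theta)$. Let $\mathcal L_k$ be $dP/dQ_s$ on the first $k$ steps. It is a product of ratios of gamma densities.

**Algorithm 1.**

1. Put $J=\theta d$ and draw $\lambda$ from the density $Je^{-J(\lambda-t)}$ on $(t,\infty)$.
2. Draw $q$ from its law conditioned on $S=\lambda$ and reweighted by $T^{-\theta m}$. Compute $\sigma'$.
3. Draw the final state $\mu$ of the chain under $Q_\beta$, with $w$ computed at the threshold $\lambda$.

Return the eigenvalues $(\lambda,\mu)$ and the estimate
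$$L=A_nI(\lambda)\,J^{-1}e^{J(\lambda-t)}H(\lambda)^\beta\,\mathcal L_{p-1}.$$

**Theorem 2.** *The estimator $L$ is unbiased. Whenever $P(\lambda_1>t)\to0$,*
$$E^Q[L^2]\sim P(\lambda_1>t)^2,$$
*and the total variation distance between the law of $(\lambda,\mu)$ and $P(\cdot\mid\lambda_1>t)$ tends to zero.*

**Remark 1.** Suppose crude Monte Carlo is used when $R$ is below a large constant, and Algorithm 1 otherwise. By the two theorems, the relative variance is then bounded by a constant depending only on $\beta$, for all $n,p,\Sigma,t$.

**Remark 2.** Lemma 4 gives
$$I(t)=\frac{\theta^{\theta m+1}}{\pi\Gamma(\theta m)}\operatorname{Im}(F_1\overline{F_0}),\qquad F_j=\int_0^{\infty e^{i\pi/4}}\zeta^{j-1}e^{\theta f(\zeta)}d\zeta.$$
Since $T^{-\theta m}\propto\int_0^\infty u^{\theta m-1}e^{-\theta uT}du$, Step 2 is a one-parameter mixture of independent gamma variables conditioned on one linear form. It can be sampled coordinatewise from densities of weighted gamma sums. We do not analyze the cost of these quadratures. In the white case $T=S$ and $\sigma'_j\equiv1$, so none is needed.

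### 2.4. The estimator of Jiang, Leder and Xu

In the white case, [12] draws $\mu$ without tilting and adds an exponential variable of rate $J$ to $t\vee\mu_1$. Call the resulting estimator $L_0$.

**Theorem 3.** *Let $\sigma_j\equiv1$, $P(\lambda_1>t)\to0$ and $J/(\theta d)\to\varrho\in(0,2)$. Then*
$$\frac{E^Q[L_0^2]}{P(\lambda_1>t)^2}\sim\frac{\kappa^{-2\beta}}{\varrho(2-\varrho)}.$$

Take $t=px/\beta$ with $x>\beta$ fixed and $p/n\to\infty$. Then $w\to0$, $z\to1-\beta/x$ and $\kappa\to1$. The rate used in [12] is $J=\theta(1-\beta/x)$, so $\varrho=1$ and their sampler converges in total variation. They conjectured this for $p=\Theta(n^{1+\epsilon})$.

If instead $p/n\to\gamma<\infty$ and $t/p$ is fixed beyond the edge, then $\kappa$ has a positive limit. Their estimator is therefore strongly efficient in this regime, which they left open.

## 3. Examples

**White matrices.** Here $w,z$ solve $t\zeta^2-(t+m-p)\zeta+m=0$, and
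$$\kappa=\ell_j=\frac d{z(1-w)},\qquad\pi_0=\theta(1-z)\frac{(\theta p\kappa/e)^{\theta p\kappa}}{\Gamma(1+\theta p\kappa)}.$$
For $\beta=1$, $n=50$, $p=100$, we compare $\Psi$ with Table 2 of [12].

| $t$ | Simulation in [12] | Approximation in [12] | $\Psi(t)$ |
|---|---|---|---|
| 400 | 3.09e-11 | 2.18e-11 | 3.18e-11 |
| 500 | 3.05e-24 | 2.27e-24 | 3.08e-24 |

**Diffuse and spiked covariances.** If $b_1^2=o(W)$, Lemma 3 gives $\pi_0\sim\sqrt{\theta/(2\pi W)}$. If $\sigma_1=\dots=\sigma_r$ with $r$ fixed and $r\ell_1b_1^2\sim W$, then $\ell_1\to1$ and
$$\pi_0\sim\frac{\theta(\theta r/e)^{\theta r}}{b_1\Gamma(1+\theta r)}.$$
In general $\pi_0$ describes the transition between these two cases.

**Near a regular edge.** If $d/w\to0$ and $db_1\to0$, then $V\sim W\sim6R/d^2$ and
$$\Psi\sim\frac{\Gamma(\theta)}{2\pi}(6\theta R)^{-\theta}e^{-\theta R}.$$
With $R=\frac43r^{3/2}$ this is the Tracy–Widom tail at $r$, with the constant in [6].

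## 4. Proof of Theorems

**Outline of proofs.** Lemma 1 factors the eigenvalue law into a part involving $q$ and a smaller ensemble weighted by $H^\beta$. Lemmas 2–5 analyze the first part by an exact contour formula. Lemmas 6–8 analyze the second by following the chain (1). Put
$$U=\frac1T\sum_j\frac{\sigma_j^2q_j}{1-\sigma_jw},\qquad\chi(s)=\frac s2+\frac{s(s-1)}\beta,$$
$$Z_s=\Big[\Big(\frac m{ew}\Big)^me^{wt}\prod_j(1-\sigma_j'w)\Big]^s\kappa^{-\chi(s)}=\Big[(m/e)^me^{-f(w)}U\Big]^s\kappa^{-\chi(s)}.$$
The last equality follows from (2).

*Proof of Theorem 1.* Let $R\to\infty$. Lemmas 1, 8 and 5, in that order, give
$$\varphi(t)=A_n\big\langle T^{-\theta m}E[H(t)^\beta\mid q]\big\rangle_t\sim A_n\langle T^{-\theta m}Z_\beta\rangle_t\sim\theta d\,\Psi(t).$$
This holds uniformly at all larger thresholds, since $R$ increases with $t$.

We have $\partial_tR=d$, which is increasing. By Lemmas 2(c) and 3, the factor $d\,\Psi e^{\theta R}$ changes by a factor $1+o(1)$ when $R$ increases by a bounded amount. It changes by at most a factor $Ce^{Cu/\sqrt R}$ when $R$ increases by $u$. Hence, for $u\ge0$,
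$$\frac{\varphi(t+u/d)}{\varphi(t)}\to e^{-\theta u},\qquad\frac{\varphi(t+u/d)}{\varphi(t)}\le Ce^{-(\theta-o(1))u}.\tag{3}$$
Integrating gives $P(\lambda_1>t)\sim\varphi(t)/(\theta d)\sim\Psi(t)$.

Stirling's formula and Lemma 3 give
$$\Psi e^{\theta R}\asymp\frac{(w^2Vd^2/z^2)^{1/2-\theta}}{d\sqrt W}.$$
By Lemma 2 this lies between $R^{-C}$ and $R^C$, so $P(\lambda_1>t)\to0$. Conversely, suppose $R\le R_0$ with $R_0$ large. Raising $t$ until $R=R_0$ shows that $P(\lambda_1>t)\ge\frac12R_0^{-C}e^{-\theta R_0}$. ∎

*Proof of Theorem 2.* Lemma 1 gives $E^Q[L\mid\lambda]=\varphi(\lambda)J^{-1}e^{J(\lambda-t)}$, so $L$ is unbiased. Lemma 8 applies to Step 3 and Lemma 5 to Step 2. Together they give $E^Q[L^2\mid\lambda]\sim E^Q[L\mid\lambda]^2$, uniformly in $\lambda>t$. By (3),
$$E^Q[L^2]\sim\int_t^\infty\varphi(\lambda)^2J^{-1}e^{J(\lambda-t)}d\lambda\sim\frac{\varphi(t)^2}{J^2}\sim P(\lambda_1>t)^2.$$
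By Lemma 1, the law of $(\lambda,\mu)$ under $L\,dQ/E^QL$ is the conditional eigenvalue law. The total variation claim follows as in Section 2.1. ∎

*Proof of Theorem 3.* We have
$$E^Q[L_0^2]=\int_t^\infty A_n^2I(\lambda)^2J^{-1}E\big[H(\lambda)^{2\beta}e^{J(\lambda-t\vee\mu_1)}\big]d\lambda.$$
Since $\chi(2\beta)-2\chi(\beta)=2\beta$, Lemma 8 gives $EH^{2\beta}\sim\kappa^{-2\beta}(EH^\beta)^2$ at every threshold $\lambda\ge t$. For the upper bound, replace $t\vee\mu_1$ by $t$ and use (3) and Lemma 2(c).

For the lower bound, restrict to $\mu_1<t$ and $\lambda\le t+K/d$. Since $1/d=o(\sqrt V)$, the two assertions of Lemma 8 show that the restriction $\mu_1<t$ costs a factor $1-o(1)$. Now let $K\to\infty$. ∎

## Appendix: Auxiliary Lemmas

### A.1. Peeling the largest eigenvalue

**Lemma 1.** *Given $q$, let $\mu\sim\mathcal W_m(\sigma')$. For every measurable $F\ge0$,*
$$EF(\lambda_1,\dots,\lambda_n)=A_nE\big[T^{-\theta m}H(S)^\beta F(S,\mu)\big].$$

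*Proof.* For $x\in\mathbb R^k$ put $|x|=\sum x_i$. Let $u$ be Dirichlet$(\theta,\dots,\theta)$, and let $x^\circ$ be the vector of zeros of $\sum_iu_i\prod_{j\ne i}(\zeta-x_j)$. Then $|x|-|x^\circ|=\sum u_ix_i$.

The Jack hypergeometric function $B(x;y)={}_0\mathcal F_0^{(1/\theta)}(x;y)$ is symmetric in the coordinates of each argument, and $B(cx;y)=B(cy;x)$. It satisfies the Guhr–Kohler recursion ([10]; see [8, §3.3])
$$B(x;y)=E\big[e^{y_k(|x|-|x^\circ|)}B(x^\circ;y_1,\dots,y_{k-1})\big].\tag{4}$$

Let $\Delta$ denote the Vandermonde product. The $n\wedge p$ positive eigenvalues have density
$$c_{n,p}\prod_j\sigma_j^{-\theta n}\;\Delta(\lambda)^\beta\prod_i\lambda_i^{\theta(|n-p|+1)-1}\,B(\lambda;-\theta/\sigma),\tag{5}$$
where $\lambda$ is padded with zeros to length $p$ inside $B$. For $p\le n$ this is [8, §3.4].

For $p>n$ we use induction on $p$. By [9, Cor. 3], the step $\mu\mapsto\lambda$ of (1) has density proportional to
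$$\sigma_p^{-\theta n}e^{-\theta(|\lambda|-|\mu|)/\sigma_p}\Delta(\lambda)\Delta(\mu)^{1-\beta}\prod_{i,j}|\lambda_i-\mu_j|^{\theta-1}$$
on interlacing vectors. By the Dixon–Anderson formula, the nonzero part $\mu$ of $\lambda^\circ$ has density proportional to
$$\Delta(\mu)\Delta(\lambda)^{1-\beta}\prod_i\mu_i^{\theta(p-n)-1}\lambda_i^{1-\theta(p-n+1)}\prod_{i,j}|\lambda_i-\mu_j|^{\theta-1}.$$
So (4) carries (5) from $p-1$ to $p$. Setting $\sigma\equiv1$ identifies $c_{n,p}$ with the Laguerre constant, and hence $c_{n,p}/c_{m,p-1}=A_n\theta^{\theta p}/\Gamma(\theta p)$.

Now apply (4) to $B(1/\sigma;-\theta\lambda)$ to remove $\lambda_1$, and put $1/\sigma'=(1/\sigma)^\circ$. Then $\prod\sigma_j=\prod\sigma_j'\cdot\sum u_j\sigma_j$. Thus the law of $(\lambda_1,\mu)$ is
$$\frac{A_n\theta^{\theta p}}{\Gamma(\theta p)}\prod_j\sigma_j^{-\theta}\,\lambda_1^{\theta p-1}E_u\Big[e^{-\theta\lambda_1\sum u_j/\sigma_j}\Big(\lambda_1\sum u_j\sigma_j\Big)^{-\theta m}H(\lambda_1)^\beta\,\mathcal W_m(\sigma')(d\mu)\Big]d\lambda_1.$$
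The substitution $q_j=\lambda_1u_j/\sigma_j$ gives (2) and the claim. ∎

### A.2. The integral over $q$

From now on $R\to\infty$. Put
$$N=w^2V,\qquad\psi(x)=x-\log(1+x),\qquad g(\zeta)=\sum_j\frac{a_jb_j}{1-\sigma_j\zeta}.$$
Taking divided differences of $f'$ at $w$ and $z$ gives
$$\sum_ja_jb_j=\frac m{wz},\qquad f'(\zeta)=\frac{(\zeta-w)(\zeta-z)}\zeta g(\zeta),\tag{6}$$
and therefore $V=d\,g(w)/w$ and $W=d\,g(z)/z=\sum\ell_jb_j^2$.

**Lemma 2.**

(a) *For $0<\omega\le z$, the ratio $\dfrac{f(w)-f(\omega)}{N\psi(\omega/w-1)}$ is at least $1/8$ and differs from $1$ by at most $|\omega-w|/d$. Also $R\le wVd^2/z\le16R$.*

(b) *We have*
$$a_1\le1/d,\qquad b_1^2\le2W,\qquad R\le d^2V,\qquad R\le d^2W\le CR^2,\qquad z/w\le CR,$$
*and $N\ge\min(m/2,R)$. If $m$ is bounded, then $w/z\to0$ and $\kappa\to1$.*

(c) *Let $t$ vary with $n,\sigma$ fixed. The logarithmic derivatives with respect to $R$ of $w,z,d,a_j,b_j,\ell_j,V,W,\kappa$ are all $O(R^{-1/2})$.*

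*Proof.* (a) On $(0,z)$, $g$ increases and $(z-\zeta)g(\zeta)$ decreases. Hence $(z-\zeta)g(\zeta)/(wV)$ lies between $1$ and $(z-\zeta)/d$. Integrating (6) gives the comparison with $1$, and also $R\le N\psi(d/w)$. For the bound $1/8$ when $\omega>w$, integrate only up to $(w+\omega)/2$ and use $\psi(x/2)\ge\psi(x)/4$. The bounds on $R$ follow because $\frac12\le(1+x)\psi(x)/x^2\le1$ for $x>0$.

(b) The identity $1/a_j-1/b_j=d$ gives $a_1\le1/d$. Since $wV\le zW$, part (a) gives the lower bounds on $d^2V$ and $d^2W$.

Next, $W\ge da_1b_1^2=db_1^3/(1+db_1)$. Together with $d^2W\ge1$ this yields $b_1^2\le2W$. From $g(z)\le(1+db_1)g(w)$ we get $d^2W\le16R(1+d\sqrt{2W})$, so $d^2W\le CR^2$.

Finally, (6) gives $m(1-w/z)\le N\le m$. The remaining claims follow from this and $R\le Nd^2/(wz)\le16R$, by separating the cases $z\ge2w$ and $z<2w$.

(c) We have $\partial_tR=d$, $\partial_tw=-1/V$ and $\partial_tz=1/W$. With (a) and (b) this gives the claim for $w,z,d,1-\sigma_jw$ and $1-\sigma_jz$. The other quantities are positive sums of monomials in these. ∎

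**Lemma 3.** *Let $\Theta(h)=\sum_j\ell_j[-\log(1-b_jh)-b_jh]$. Then*
$$\pi_0=\frac\theta{2\pi i}\int e^{\theta\Theta(h)}dh\asymp W^{-1/2},$$
*where the integral runs upward along the rays $\arg h=\pm\pi/3$. Changing all $b_j,\ell_j$ by uniform factors $1+o(1)$ changes $\pi_0$ by a factor $1+o(1)$.*

*Proof.* The formula is Laplace inversion of $Ee^{\theta h(Y-EY)}=e^{\theta\Theta(h)}$. Since $\Theta'(h)=h\sum\ell_jb_j^2/(1-b_jh)$, on the rays we have
$$\partial_{|h|}\operatorname{Re}\Theta\le-\frac{cW|h|}{1+b_1|h|}.$$
As $b_1^2\le2W$, the integrand is bounded by $Ce^{-c|h|\sqrt W}$. This gives the upper bound. By dominated convergence, it also shows that the stated perturbation changes $\pi_0$ by $o(W^{-1/2})$.

The variable $(Y-EY)/\sqrt W$ has variance $1/\theta$ and bounded fourth moment. So it puts mass at least $c$ on each of $(-C,0)$ and $(0,C)$. A sum of independent gamma variables is self-decomposable, hence unimodal [18]. Its density at $0$ is therefore at least $c/C$. ∎

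**Lemma 4.** *Let $k\ge0$ be an integer and $\nu=\theta m+k$. With $\xi_j$ i.i.d. $\mathrm{Ga}(\theta,\theta)$, put*
$$e_j(\zeta_1,\zeta_2)=\frac{(a_1-a_j)\sigma_j}{(1-\sigma_j\zeta_1)(1-\sigma_j\zeta_2)},\qquad M=E\Big(a_1t-\sum_je_j\xi_j\Big)^k.$$
*Then*
$$\langle T^{-\theta m}U^k\rangle_t=\frac{\theta^{\nu+1}}{2\pi i\,\Gamma(\nu)}\int_0^{\infty e^{i\pi/4}}\!\!d\zeta_1\int_0^{\infty e^{-i\pi/4}}\!\!d\zeta_2\,(\zeta_1-\zeta_2)(\zeta_1\zeta_2)^{k-1}e^{\theta f(\zeta_1)+\theta f(\zeta_2)}M.\tag{7}$$

*Proof.* Put $F=a_1t-\sum(a_1-a_j)\sigma_jq_j$, so that $TU=F$ on $\{S=t\}$. Treat $\nu$ as a free parameter, first in $(0,\theta p)$.

For $c>0$ and a large integer $K$, let $\phi(u)=u^Ke^{-cu}$ and $\hat\phi(\eta)=K!/(c+\theta\eta)^{K+1}$. Fourier inversion and the gamma integral give the absolutely convergent formula
$$E[\phi(S)T^{-\nu}F^k]=\frac{\theta^{\nu+1}}{2\pi i\,\Gamma(\nu)}\int_0^\infty\!\!\int_{i\mathbb R}v^{\nu-1}\hat\phi(\eta)\,E[F^ke^{\theta\eta S-\theta vT}]\,d\eta\,dv.$$
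Substitute $\eta=\zeta_1+\zeta_2$ and $v=\zeta_1\zeta_2$, with $\zeta_1\in i\mathbb R_+$ and $\zeta_2\in-i\mathbb R_+$. This map is a bijection, and $d\eta\,dv=(\zeta_1-\zeta_2)d\zeta_1d\zeta_2$. The inner expectation becomes $M\prod_j[(1-\sigma_j\zeta_1)(1-\sigma_j\zeta_2)]^{-\theta}$.

The decay of $\hat\phi$ lets us rotate the two rays, one at a time, to the angles $\pm\pi/4$. Since $c$ is arbitrary, uniqueness of Laplace transforms shows that $\langle T^{-\nu}F^k\rangle_t$ equals the same integral with $\hat\phi(\eta)$ replaced by $e^{-\theta t\eta}$. Both sides are analytic in $\operatorname{Re}\nu>0$, so we may take $\nu=\theta m+k$. ∎

**Lemma 5.** *For every fixed real $k\ge0$,*
$$\langle T^{-\theta m}U^k\rangle_t\sim\Big(\frac{\kappa z}d\Big)^k\Big(\frac em\Big)^{\theta m}\frac{d\,\pi_0}{z\sqrt\kappa}\,e^{\theta f(w)+\theta f(z)}.$$

*Proof.* It suffices to treat integers $k$. Indeed, that case shows that $Ud/(\kappa z)\to1$ in every $L^K$ under the normalized measure.

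*The contour.* Deform the first ray in (7) to $[0,z]$ followed by a path $\gamma_+$. This path runs straight from $z$ to $z+\frac d2e^{i\pi/3}$, and then to infinity in direction $e^{i\pi/4}$. Deform the second ray to the conjugate contour $[0,z]+\gamma_-$. Let $y$ be arc length on $\gamma_+$.

By (6), $\partial_yf$ is a sum over $j$ of terms with modulus at least $cy\ell_jb_j^2/(1+b_1y)$. The argument of each term lies between
$$\arg\dot\zeta+\arg(\zeta-z)\qquad\text{and}\qquad\pi+\arg\dot\zeta+\arg(\zeta-w).$$
This interval lies inside $(\pi/2,3\pi/2)$, at distance at least $c\min(1,d/y)$ from the endpoints. Hence
$$\partial_y\operatorname{Re}f\le-\frac{cW\min(y,d)}{1+y\sqrt W}.$$
Since $d\sqrt W\to\infty$, for every $K$ we eventually have $|e^{\theta(f(\zeta)-f(z))}|\le C_K(1+y\sqrt W)^{-K}$.

Near $z$, (6) also gives $f'(z+h)=(1+O(|h|/d))\Theta'(h)$. So, with $\gamma=\gamma_+-\gamma_-$, Lemma 3 yields
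$$\frac\theta{2\pi i}\int_\gamma e^{\theta f(\zeta)}d\zeta\sim\pi_0e^{\theta f(z)},\tag{8}$$
and the integral of the modulus has the same order.

*The real segment.* Lemma 2(a) and $d\sqrt V\to\infty$ give
$$\int_0^z\omega^{k-1}e^{\theta(f(\omega)-f(w))}d\omega\sim w^k\frac{\Gamma(\theta N+k)e^{\theta N}}{(\theta N)^{\theta N+k}}\sim\frac{w^k}{\sqrt\kappa}\,\frac{\Gamma(\nu)e^{\theta m}}{(\theta m)^\nu}.\tag{9}$$
The last step is Stirling's formula if $m\to\infty$. If $m$ is fixed, it follows from $N\to m$.

*The factor $M$.* On the contours, $|1-\sigma_j\zeta|\ge c(1-\sigma_jz)$. Also $\sigma_1-\sigma_j\le\sigma_1(1-\sigma_jz)$. So $e_j^*=e_j(w,z)$ satisfies
$$0\le e_j^*\le\frac{a_1a_j}{1-\sigma_jw},\qquad|e_j-e_j^*|\le Ce_j^*b_j\big(|\zeta_1-w|+|\zeta_2-z|\big).$$
Moreover, by (6) and Lemma 2,
$$a_1t-\sum e_j^*=g(w),\qquad\sum e_j^*b_j\le\frac{g(w)}d,\qquad\sum e_j^{*2}\le\frac{z\,g(w)}{d^3}\le\frac{g(w)^2}R.$$
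It follows that
$$M=g(w)^k\big[1+O(\varepsilon(1+\varepsilon)^k)\big],\qquad\varepsilon=R^{-1/2}+\frac{|\zeta_1-w|+|\zeta_2-z|}d.$$

*Assembly.* The part $[0,z]^2$ of (7) vanishes by antisymmetry. The two mixed parts combine into an integral over $(\omega,\zeta)\in[0,z]\times\gamma$ with factor $\zeta-\omega$.

Under the normalized moduli of the integrands in (8) and (9), both $|\zeta-z|\sqrt W$ and $|\omega-w|\sqrt V$ have bounded moments. So we may replace $(\zeta-\omega)\zeta^{k-1}M$ by $d\,z^{k-1}g(w)^k$. Since $wz\,g(w)/m=\kappa z/d$, formulas (8) and (9) give the asserted expression.

The part $\gamma_+\times\gamma_-$ has relative size at most
$$Ce^{-\theta R}\Big(\frac zw\Big)^k\frac{\sqrt N}{z\,d\,W}.$$
This tends to zero because $N\le z^2W$ and $z/w\le CR$. ∎

### A.3. The remaining eigenvalues

The next lemma is an analogue, for the chain (1), of the Gaussian small deviation inequality of Paouris and Valettas [16]. We use Prékopa's theorem that marginals of log-concave functions are log-concave. We also use Caffarelli's theorem [4, 5] on the line: if $\mathcal V''\le C$ and $\tilde{\mathcal V}-cy^2/2$ is convex, the increasing transport map from $e^{-\mathcal V}$ to $e^{-\tilde{\mathcal V}}$ is $\sqrt{C/c}$-Lipschitz.

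**Lemma 6.** *Run (1) from any initial state. Let $F$ be a symmetric, concave, coordinatewise nonincreasing function of the final state. There is $c_0=c_0(\beta)>0$ such that $P(|F-b|<D)\ge1-c_0$ implies*
$$P(F\ge b+u)\le e^{-u^2/(4D^2)}\qquad\text{for }u\ge3D.$$

*Proof.* *Step 1: a change of variable.* Let $v_0(y)$ be the integral over $(-\infty,y]$ of the standard normal distribution function. Write $\sqrt\xi=Kv_0(y)$. Then $y$ has law $\mathsf m=e^{-\mathcal V}dy$, where
$$\mathcal V=\theta K^2v_0^2-(\beta-1)\log v_0-\log v_0'+\text{const}.$$
Both $(\log v_0)''$ and $(\log v_0')''$ are bounded and tend to $-1$ at $-\infty$. Also $(v_0^2)''$ is positive, bounded, and bounded away from zero on each half-line $[y_0,\infty)$. So a large $K$ gives $c\le\mathcal V''\le C$.

*Step 2: an interpolation inequality.* We claim that there is $A=A(\beta)$ such that, for $0<\varepsilon\le1/2$ and bounded log-concave $h_0,h_1$, the pointwise bound
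$$h((1-\varepsilon)y_0+\varepsilon y_1)\ge h_0(y_0)^Ah_1(y_1)^{A\varepsilon^2}\tag{10}$$
implies $\mathsf m(h)\ge\mathsf m(h_0)^A\mathsf m(h_1)^{A\varepsilon^2}$. We may assume $\mathsf m(h_i)>0$.

For an increasing map $y+u(y)$, put
$$\mathcal E(u)=\int\big[\mathcal V(y+u)-\mathcal V(y)-\mathcal V'(y)u+\psi(u')\big]d\mathsf m.$$
A change of variables, Jensen's inequality and integration by parts give
$$\log\mathsf m(h)\ge\int\log h(y+u)\,d\mathsf m-\mathcal E(u).$$
Equality holds when $y+u$ transports $\mathsf m$ to $h\,\mathsf m/\mathsf m(h)$. Let $u_0,u_1$ be these transports for $h_0,h_1$. By Caffarelli's theorem, $u_i'\le C$.

For $x_0,x_1\in(-1,C]$ we have
$$\psi((1-\varepsilon)x_0+\varepsilon x_1)\le C'\big(\psi(x_0)+\varepsilon^2\psi(x_1)\big).$$
Indeed, if $x_0\ge-1/2$, the argument on the left is at least $-3/4$, and we compare $\psi$ with $x^2$. Otherwise the left side is at most $C+\log(2/(1+x_0))\le C'\psi(x_0)$. The other terms in $\mathcal E$ together are comparable to $u^2$. Thus
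$$\mathcal E((1-\varepsilon)u_0+\varepsilon u_1)\le A\,\mathcal E(u_0)+A\varepsilon^2\mathcal E(u_1),$$
which proves the claim. By Prékopa's theorem it extends to products of $\mathsf m$ with the same $A$, one coordinate at a time.

*Step 3: induction along the chain.* The sum of the top $l$ eigenvalues of $\operatorname{diag}\mu+\sigma vv^\top$ equals $\max_\Pi(\operatorname{tr}\Pi\operatorname{diag}\mu+\sigma|\Pi v|^2)$, over projections of rank $l$. It is convex in $(\mu,v)$ and even in each $v_i$, so it is nondecreasing in each $v_i\ge0$. Since $v_0$ is convex, it is also convex in $(\mu,y)$.

Hence the updated spectrum at a convex combination of points $(\mu,y)$ is weakly majorized by the same combination of updated spectra. A symmetric, nonincreasing, log-concave function reverses weak majorization.

Let $h_k(\mu,x)=P(F\ge x\mid\mu^{(k)}=\mu)$. Backward induction, using Prékopa's theorem and Step 2, now gives two properties:

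- $h_k$ is symmetric, nonincreasing and log-concave in $\mu$.
- $h_k$ satisfies (10) in the variables $(\mu,x)$, with all three functions equal to $h_k$.

Both are clear for the final indicator function. Therefore $G(x)=-\log P(F\ge x)$ satisfies
$$G((1-\varepsilon)x_0+\varepsilon x_1)\le AG(x_0)+A\varepsilon^2G(x_1).$$
Take $x_0=b-D$, $x_1=b+u$ and $\varepsilon=2D/(u+D)$. Then $\log(1/c_0)\le2Ac_0+A\varepsilon^2G(b+u)$. For small $c_0$ this gives $G(b+u)\ge\varepsilon^{-2}$. ∎

We follow the chain through the function
$$\Phi_\mu(\omega)=\max_{x>\max_i\mu_i}\Big\{\sum_i\log(x-\mu_i)-\omega x\Big\}.$$
Its maximizer is an upper barrier in the sense of Batson, Spielman and Srivastava [2]. As a function of $\mu$, $\Phi_\mu(w)$ is symmetric, concave and nonincreasing. Also $H(t)\le e^{\Phi_\mu(w)+wt}$.

With $x,r_i$ as in Section 2.3 and $\rho_j=\sum_ir_i^j$, the derivatives at $w$ are
$$\Phi'=-x,\qquad\Phi''=1/\rho_2,\qquad\Phi'''=-2\rho_3/\rho_2^3.\tag{11}$$

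**Lemma 7.** *Fix $s\ge0$ and let $\epsilon$ be small. Consider one step $\mu\mapsto\mu^+$ with parameter $\sigma$, where*
$$\rho_2=1,\qquad\rho_3\le8\epsilon^3,\qquad0<\alpha:=\frac\sigma{1-\sigma w}\le\epsilon,\qquad\xi_i\sim\mathrm{Ga}(\theta,\theta+s\alpha r_i).$$
*Put $\eta=\sum r_i(\xi_i-1)$ and $\Delta(\omega)=\Phi_{\mu^+}(\omega)-\Phi_\mu(\omega)-\log(1-\sigma\omega)$. Outside an event whose probability is at most $C_K\alpha^K$ for every $K$, each of*
$$\Delta(w)+\alpha\eta-\tfrac12(1-\theta^{-1})\alpha^2,\qquad\epsilon^{-j}\Delta^{(j)}(w)\quad(j=1,2,3)$$
*equals a random variable $X$ with*
$$\|X\|_K\le C_K\alpha(\epsilon+\alpha/\epsilon),\qquad|EX|\le C\alpha^2(\epsilon+\alpha/\epsilon).$$

*Proof.* We have $r_i\le2\epsilon$. For complex $|y|\le1/(4\epsilon)$, set
$$G(y)=\sum_i\frac{r_i}{1+r_iy},\qquad\eta(y)=\sum_i\frac{(\xi_i-1)r_i}{1+r_iy}.$$
Then $G'=-1+O(\epsilon^2)$ and $E[\eta(y)-\eta]=O(\alpha\epsilon^2)$. For $j\ge1$, the coefficient of $y^j$ in $\eta(y)$ has $L^K$ norm at most $C_K(\rho_{2j+2}^{1/2}+\alpha\rho_{j+2})\le C_K(2\epsilon)^{j+1}$. Therefore
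$$\Xi=1+|\eta|+\epsilon^{-1}\sup_y|\eta(y)-\eta|$$
has bounded moments of all orders. We exclude the event $\alpha\Xi>c$.

For $|\omega-w|\le1/(16\epsilon)$, let $y_0(\omega)$ solve $G(y_0)=\omega$, and put $a=\sigma/(1-\sigma\omega)=O(\alpha)$. Consider
$$u\mapsto\int_0^u(G(y_0+v)-\omega)\,dv+\log\big[1-a\{G(y_0+u)-\omega+\eta(y_0+u)\}\big].$$
On $|u|\le1$, Cauchy's estimate gives $\eta'(y_0+u)=O(\epsilon^2\Xi)$. So the derivative of this function is
$$-u(1+O(\epsilon^2))+a\,\frac{1+O(\epsilon^2\Xi)}{1+O(\alpha\Xi)}.$$
By Rouché's theorem there is one critical point in the disc. It is analytic in $\omega$, and it satisfies $u=O(\alpha\Xi)$ and $u=a+O(\alpha\epsilon\Xi^2)$.

For real $\omega$, the argument of the logarithm is positive, so $x+y_0+u$ lies to the right of $\mu^+$. By the rank-one determinant formula, the critical value is then $\Delta(\omega)$. Thus $\Delta$ extends analytically to the disc in $\omega$, and
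$$\Delta(\omega)=-a\eta+\tfrac12a^2(1-\eta^2)-a\{\eta(y_0(\omega))-\eta\}+O(\alpha^2\epsilon\,\Xi^4).$$
Define the variables $X$ from this expression, setting the remainder to zero on the excluded event.

At $\omega=w$ the third term vanishes, and $E\eta^2=\theta^{-1}+O(\epsilon^2)$. This handles the first quantity. For the derivatives, differentiate the first two terms using $a^{(j)}(w)=j!\,\alpha^{j+1}$ and $E\eta=O(\alpha)$. Apply Cauchy's estimate to the third term, to its mean, and to the remainder. ∎

**Lemma 8.** *Fix $s>0$. Uniformly over $\sigma'$ interlacing $\sigma$,*
$$\Lambda:=Z_s^{-1}H(t)^s\mathcal L_{p-1}\to1\ \text{ in }L^2(Q_s),\qquad Q_s\big(\mu_1>t-\tfrac12\sqrt V\big)\to0.$$

*Proof.* Interlacing gives $0\le\sum a_j^k-\sum a_j'^k\le a_1^k$ for $k\geq1$. We have $a_1^2/V\le1/R$, and the tilt is used only when $\rho_2\le2/V_k$. The gamma Laplace transform therefore gives
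$$E^{Q_s}\big[(\mathcal L_{p-1}/\mathcal L_k)^K\mid\mathcal F_k\big]\le\exp\Big(C_K\sum_{l>k}a_l'^2/V_l\Big),\tag{12}$$
where $\mathcal F_k$ is generated by the first $k$ steps. The statement is invariant under a common rescaling of $\sigma$ and $t$. Passing to subsequences, we may assume that $m$ is fixed or that $m\to\infty$.

*Case 1: $m$ is fixed.* Scale so that $w=1$. Then $\sum a_j^2\le m/z\to0$, $V\to m$ and $t=m+\sum\sigma_j'+o(1)$. Hence $Z_s\to m^{ms}$. Under $P$, expanding the trace of the square at each step gives
$$E\sum_i\Big(\mu_i-\sum_j\sigma_j'\Big)^2=(m^2-m+m/\theta)\sum_j\sigma_j'^2\to0.$$
So $t-\mu_i\to m$ in probability. The bound $H(t)\le m^m\exp(t-m-\sum\mu_i/m)$, with $\sum\mu_i=\sum_{k,i}\sigma_k'\xi_{ki}$, shows that all moments of $H(t)$ are bounded. By (12), $\mathcal L_{p-1}\to1$ in every $L^K$. Both claims follow.

*Case 2: $m\to\infty$.* Scale so that $V=1$, and put $\delta^3=m/w^3+\sum a_j^3$. From $\sum a_j^2(1+wa_j)\le g(w)=w/d$ we get $m/w^2\le z/d$ and $\sum a_j^3\le1/d$. Hence $\delta^3\le2z/(wd)$. By Lemma 2,
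$$(wd/z)^2=N(1-w/z)^2\ge\min(m/8,R/2),$$
so $\delta\to0$.

Put $\alpha_k=a_k'/\sqrt{V_k}$ and $\epsilon_k=\delta/\sqrt{V_k}$. We have $V_{l-1}-V_l=a_l'^2\le\delta^2$ and $\sum a_l'^3\le\delta^3$. These give, for $K\ge1$,
$$\sum_{l\le k}\alpha_l^2\epsilon_l^K\le C\epsilon_k^K,\qquad\sum_{l\le k}\alpha_l^2\,a_l'/\delta\le\epsilon_k^2.\tag{13}$$

*Step 1: the typical path.* Let
$$D_k(\omega)=\Phi_{\mu^{(k)}}(\omega)-m\log\frac m{e\omega}-\sum_{l\le k}\log(1-\sigma_l'\omega),$$
so that $D_0=0$. Let $\eta_l=\sum_ir_i(\xi_{li}-1)$, with the $r_i$ of step $l$. Let $\mathbf e_k\in\mathbb R^4$, with the maximum norm, have coordinates
$$D_k(w)+\sum_{l\le k}a_l'\eta_l-\tfrac12(1-\theta^{-1})\log\frac{V_0}{V_k},\qquad\delta^{-j}D_k^{(j)}(w)\quad(j=1,2,3).$$

Suppose $|\mathbf e_{l-1}|\le1$. Then (11) gives $1/\rho_2=V_l+O(\delta^2)$ and $\rho_3\le\frac32\delta^3\rho_2^3$. So the tilt is used at step $l$. After rescaling, Lemma 7 applies with $\alpha=a_l'\sqrt{\rho_2}$ and $\epsilon=\delta\sqrt{\rho_2}$. Moreover
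$$a_l'^2\rho_2=\log(V_{l-1}/V_l)+O(\alpha_l^2\epsilon_l^2).\tag{14}$$

Start at any time $k_0$ with $|\mathbf e_{k_0}|\le1/2$. Let $\tau$ be the first $l>k_0$ with $|\mathbf e_l-\mathbf e_{k_0}|>\epsilon_l^{1/2}$, and put $\tau=\infty$ if there is none.

By (13), the events excluded in Lemma 7 up to time $k\wedge\tau$ have total probability at most $C_K\epsilon_k^K$. Outside them, the stopped process $\mathbf e_l-\mathbf e_{k_0}$ is a sum of the variables $X$ of Lemma 7 and the errors in (14). By Burkholder's inequality and (13), the running maximum of this sum up to time $k$ has $L^K$ norm at most $C_K\epsilon_k$.

Apply Markov's inequality on each block $B_j=\{l\ge1:2^j\le V_l<2^{j+1}\}$ and sum over the blocks. For every $K$ this gives
$$Q_s(\tau\le k\mid\mathcal F_{k_0})\le C_K\epsilon_k^K.\tag{15}$$
The same bound holds under $Q_0=P$.

*Step 2: a conditional moment bound.* Work under $P$, starting from such a time $k_0$. The martingale $\sum_{l>k_0}a_l'\eta_l$, stopped at $\tau$, has variance at most $C\log V_{k_0}$. By (15) and Chebyshev's inequality, with probability at least $1-c_0$,
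$$\Big|D_{p-1}(w)-D_{k_0}(w)-\tfrac12(1-\theta^{-1})\log\frac{V_{k_0}}{V_{p-1}}\Big|<C\sqrt{1+\log V_{k_0}}.$$
Lemma 6, applied to $\Phi_\mu(w)$, now yields
$$E\big[e^{K(D_{p-1}(w)-D_{k_0}(w))}\mid\mathcal F_{k_0}\big]\le C_KV_{k_0}^{C_K}.\tag{16}$$

*Step 3: conclusion.* Work under $Q_s$, with $\tau$ started from time $0$. On $\{\tau>k\}$, (13) and (14) give
$$\log\mathcal L_k=s\sum_{l\le k}a_l'\eta_l+\frac{s^2}{2\theta}\log\frac{V_0}{V_k}+O(\delta).$$
The random sum cancels the one in $D_k(w)$, leaving
$$sD_k(w)+\log\mathcal L_k=\chi(s)\log(V_0/V_k)+O(\delta^{1/2}).\tag{17}$$

On $\{\tau=\infty\}$, the final state has $x=t+O(\delta)$, $\rho_2\to1$ and $\max r_i\le C\delta$. Hence $t-\mu_1\ge c/\delta$ and
$$\log H(t)=\Phi_\mu(w)+wt+O(\delta^2).$$
Since $V_0=1/\kappa$ and $V_{p-1}\to1$, (17) gives $\Lambda=1+O(\delta^{1/2})$ on this event. By (15), the event has probability tending to one.

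It remains to bound $E^{Q_s}[\Lambda^2;\tau<\infty]$. Let $k_0$ be the index just before a nonempty block $B_j$, so that $V_{k_0}\le2^{j+2}$. On $\{\tau>k_0\}$, (17) gives
$$\Lambda\le CV_{k_0}^C\,e^{s(D_{p-1}(w)-D_{k_0}(w))}\,\mathcal L_{p-1}/\mathcal L_{k_0}.$$
Apply Cauchy–Schwarz, using (16) with $K=8s$ and (12) with $K=7$. This gives $E^{Q_s}[\Lambda^4;\tau>k_0]\le C2^{Cj}$.

A second use of Cauchy–Schwarz, with (15) for a large exponent, gives
$$E^{Q_s}[\Lambda^2;\tau<\infty]\le\sum_{j\ge0}C_K2^{Cj}(\delta2^{-j/2})^{K}\to0,$$
because $K$ can be taken larger than $2C$. ∎

## References

1. J. Baslingker, R. Basu, S. Bhattacharjee and M. Krishnapur. Optimal tail estimates in β-ensembles and applications to last passage percolation. arXiv:2405.12215.
2. J. Batson, D. Spielman and N. Srivastava. Twice-Ramanujan sparsifiers. *SIAM J. Comput.* 41 (2012).
3. G. Biroli and A. Guionnet. Large deviations for the largest eigenvalues and eigenvectors of spiked random matrices. arXiv:1904.01820.
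4. L. Caffarelli. Monotonicity properties of optimal transportation and the FKG and related inequalities. *Comm. Math. Phys.* 214 (2000).
5. S. Chewi and A.-A. Pooladian. An entropic generalization of Caffarelli's contraction theorem via covariance inequalities. *C. R. Math.* 361 (2023).
6. X. Duan. Tail asymptotics of the Tracy–Widom β distribution to all orders. arXiv:2612.41254.
7. P. J. Forrester. Large deviation eigenvalue density for the soft edge Laguerre and Jacobi β-ensembles. arXiv:1201.3055.
8. P. J. Forrester. Probability densities and distributions for spiked and general variance Wishart β-ensembles. arXiv:1101.2261.
9. P. J. Forrester and E. M. Rains. Interpretations of some parameter dependent generalizations of classical matrix ensembles. *Probab. Theory Related Fields* 131 (2005).
10. T. Guhr and H. Kohler. Recursive construction for a class of radial functions. I. *J. Math. Phys.* 43 (2002).
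11. J. Husson and B. McKenna. Large deviations for the largest eigenvalue of generalized sample covariance matrices. arXiv:2302.02847.
12. T. Jiang, K. Leder and G. Xu. Rare-event analysis for extremal eigenvalues of white Wishart matrices. *Ann. Statist.* 45 (2017); arXiv:1408.6892.
13. S. Kuriki, A. Takemura and J. E. Taylor. The volume-of-tube method for Gaussian random fields with inhomogeneous variance. arXiv:2108.02118.
14. Y. Ma and S. Wang. Importance sampling for the extremal eigenvalue of β-Jacobi ensemble. arXiv:2409.16873.
15. A. Maillard. Large deviations of extreme eigenvalues of generalized sample covariance matrices. arXiv:2008.09496.
16. G. Paouris and P. Valettas. A Gaussian small deviation inequality for convex functions. arXiv:1611.01723.
17. N. Takayama, L. Jiu, S. Kuriki and Y. Zhang. Computation of the expected Euler characteristic for the largest eigenvalue of a real non-central Wishart matrix. arXiv:1903.10099.
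18. M. Yamazato. Unimodality of infinitely divisible distribution functions of class L. *Ann. Probab.* 6 (1978).
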